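\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Extremal functions for Sobolev inequalities \\ near Morrey's exponent in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p>n\ge2$ and a bounded convex domain $\Omega\subset\R^n$, Hynd and Lindgren proved that the extremals of
$$
c\|u\|_q^p\le\int_\Omega|Du|^pdx,\qquad u\in W^{1,p}_0(\Omega),
$$
are multiples of one another when $q=\infty$. We prove the same for all finite $q\ge q_0$, where $q_0$ depends only on $n$ and $p$. No regularity of $\partial\Omega$ is assumed. In this range we also show that positive extremals are power concave, that the associated Lane--Emden problem has only one solution of Morse index one, and that the sharp constant satisfies a Brunn--Minkowski inequality with equality only for homothetic domains.
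\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain and $p>n\ge2$. For $1\le q\le\infty$, the best constant in the inequality
\begin{equation}\label{Sob}
c\|u\|^p_q\le\int_\Omega|Du|^pdx,\qquad u\in W^{1,p}_0(\Omega),
\end{equation}
is
$$
\lambda_{p,q}(\Omega):=\inf\left\{\frac{\int_\Omega|Du|^pdx}{\|u\|_q^p}:u\in W^{1,p}_0(\Omega)\setminus\{0\}\right\}.
$$
The endpoint $q=\infty$ is Morrey's inequality.

\begin{defn*}
An {\it extremal} is a function at which this infimum is attained.
\end{defn*}

Extremals exist and have one sign. If $p<q<\infty$, a multiple of each of them solves the Lane--Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta_pu=u^{q-1},\quad u>0\quad&\text{in }\Omega\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The second variation at a solution $u$ of \eqref{LE} is
$$
Q(\phi):=\int_\Omega\A(Du)D\phi\cdot D\phi-(q-1)u^{q-2}\phi^2\,dx,\qquad \A(y):=|y|^{p-2}\left(I_n+(p-2)\frac{y\otimes y}{|y|^2}\right),
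$$
and $Q(u)<0$. We say that $u$ has {\it Morse index one} if $Q$ is not negative definite on any two dimensional subspace of $W^{1,p}_0(\Omega)$. An extremal solution has this property, since then $Q(\phi)\ge0$ whenever $\int_\Omega u^{q-1}\phi\,dx=0$.

Hynd and Lindgren \cite{HL} proved that in a convex domain the extremals for $q=\infty$ are unique up to a constant factor. Our main result extends their theorem to a half-line of exponents, which is the same for all convex domains.

\begin{thm}\label{main}
There is $q_0=q_0(n,p)<\infty$ such that the following hold whenever $q_0\le q<\infty$ and $\Omega\subset\R^n$ is a bounded convex domain.\\
$(i)$ Any two extremals are multiples of one another.\\
$(ii)$ More generally, \eqref{LE} has exactly one solution of Morse index one.\\
$(iii)$ If $u$ is a positive extremal, then $u^{-(q-p)/p}$ is convex.
\end{thm}

The proof compares solutions on two different domains, and so it also yields a Brunn--Minkowski inequality. Note that $\lambda_{p,q}$ is homogeneous of degree $-\alpha$ under dilations, where $\alpha:=p-n+np/q$.

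\begin{thm}\label{BM}
Let $q_0\le q<\infty$, let $K_0,K_1\subset\R^n$ be bounded convex domains, and let $0<s<1$. Then
$$
\lambda_{p,q}\big((1-s)K_0+sK_1\big)^{-1/\alpha}\ge(1-s)\lambda_{p,q}(K_0)^{-1/\alpha}+s\lambda_{p,q}(K_1)^{-1/\alpha},
$$
with equality if and only if $K_0$ and $K_1$ are homothetic.
\end{thm}

For $q\le p$, extremals are unique in every bounded domain \cite{DS,Lqv}. The closest earlier result for finite $q>p$ is that of Brasco and Lindgren \cite{BrL}. They proved uniqueness in $C^{1,\theta}$ domains when $q$ is close to $p>2$, with a threshold that depends on the domain. They also observed that the star-shaped counterexamples of \cite{HL} persist for large finite $q$, so convexity cannot be weakened to star-shapedness in Theorem \ref{main}.

Much more is known when $p=n=2$. There, uniqueness of extremals in convex domains is due to Lin \cite{Lin}; see also \cite{BF}. Uniqueness of all positive solutions was obtained for $q\ge q(\Omega)$ in \cite{DGIP}, and recently for every $q$ in \cite{BCDT,CLPZZ}. These arguments are two dimensional and semilinear. Brunn--Minkowski inequalities for $\lambda_{p,q}$ have been proved in various cases with $q\le p$ \cite{BL,Col,CCS}. We know of no earlier version of Theorem \ref{main} or Theorem \ref{BM} with $n<p<q<\infty$ and $q$ large.

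One would like uniqueness for every $q$, and we have not been able to prove that. Apart from the result of \cite{BrL}, the range $p<q<q_0$ is left open here. Our $q_0$ comes from a compactness argument and is not explicit.

As in \cite{HL}, we form a Minkowski combination of two solutions, show that it is a subsolution, and integrate by parts to estimate its energy. This idea goes back to Borell \cite{Bor}; see also \cite{CT,CS}. For $q=\infty$ the combination has the same norm as the original functions. For $q<\infty$ its norm is larger, and this spoils the energy estimate. Our task is to show that the amount by which the combination is a strict subsolution pays for the increase. Away from the maximum point this holds pointwise, by a uniform convexity estimate. Near the maximum point it follows from a Liouville theorem for a linearized equation.

In Section \ref{Prelim}, we determine the shape of a solution near its maximum. Section \ref{ConvSec} contains the convexity estimates, and in Section \ref{LegSec}, we compare two solutions through their Legendre transforms. Both theorems are proved in Section \ref{ProofSec}.

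\section{Properties of extremals}\label{Prelim}
We assume $q\ge2p$ and set
$$
\gamma:=\frac p{q-p},\qquad m:=q\gamma=p(1+\gamma),\qquad\mu:=(p-1)(1+\gamma),\qquad\beta:=\frac{p-n}{p-1},\qquad p':=\frac{p}{p-1}.
$$
Note that $p>2$ and $0<\beta<1$. Unless we say otherwise, the positive constants $c$ and $C$ depend only on $n$ and $p$, and ``$q$ large'' refers to a threshold depending only on $n$ and $p$. We will freely use Harnack's inequality \cite{Tru} and the interior H\"older estimates for the gradient \cite{Tol} for functions with bounded $p$-Laplacian. Solutions of \eqref{LE} are real analytic where their gradient does not vanish.

Let $u$ be a solution of Morse index one in a bounded convex domain $\Omega$, extended by zero. We multiply $u$ by a constant so that $-\Delta_pu=\gamma^{p-1}u^{q-1}$, and put
$$
v:=u^{-1/\gamma},\qquad U:=\frac{1-u}\gamma.
$$
These functions satisfy
\begin{equation}\label{veq}
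v\Delta_pv=1+\mu|Dv|^p,\qquad\Delta_pU=f(U):=(1-\gamma U)^{q-1}
\end{equation}
in $\Omega$. Moreover, $v\to\infty$ at $\partial\Omega$ and $v=\infty$ outside $\Omega$. The second variation is now a positive multiple of $\int_\Omega\A(DU)D\phi\cdot D\phi+f'(U)\phi^2dx$.

Neither the equation for $v$ nor the Morse index is affected by the change
\begin{equation}\label{homot}
v(x)\mapsto d\,v\left(\frac{x-a}d\right),\qquad d>0,\ a\in\R^n.
\end{equation}
We may therefore arrange that $\min v=v(0)=1$. We then call $v$ a {\it normalized solution}.

The limiting profile is $V:=e^W$, where $W=W(r)$, $r=|x|$, solves
\begin{equation}\label{ODE}
r^{n-1}(W')^{p-1}=\int_0^rs^{n-1}e^{-pW}ds,\qquad W(0)=0.
\end{equation}
The right hand side is comparable to $r^n$ near $0$, so the usual contraction argument shows that \eqref{ODE} has exactly one solution.

\begin{prop}\label{limit}
As $q\to\infty$, normalized solutions converge to $V$ in $C^1_{\rm loc}(\R^n)$ and in $C^\infty_{\rm loc}(\R^n\setminus\{0\})$, uniformly with respect to the domain and the solution. There is also $R_0=R_0(n,p)$ such that, for $q$ large, $Q(\phi)\ge0$ for each $\phi\in W^{1,p}_0(\Omega)$ that vanishes in $B_{R_0}$.
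\end{prop}

\begin{proof}
1. After a rotation, $\Omega\subset\{x_1<d\}$ with $d=\operatorname{dist}(0,\partial\Omega)$. Let $L:=(p'/\gamma)^{1/p'}$. In the slab $d-L<x_1<d$, the function $\psi:=1-\frac\gamma{p'}(x_1-d+L)^{p'}$ satisfies $-\Delta_p\psi=\gamma^{p-1}$, and it equals $1$ and $0$ on the two faces. By comparison, $u\le\psi<1$ in the slab. Hence $d\ge L\to\infty$. The same barrier at other boundary points, together with interior gradient estimates, shows that each $u$ is Lipschitz on $\R^n$.

We have $U\ge0=U(0)$ and $0\le\Delta_pU\le1$. So every sequence with $q\to\infty$ has a subsequence along which $U$ converges in $C^1_{\rm loc}(\R^n)$ to a function $W$ with
$$
\Delta_pW=e^{-pW}\quad\text{in }\R^n,\qquad W\ge0=W(0).
$$
The convergence is smooth where $DW\ne0$. It remains to show that $W$ is radial. Until then, constants may depend on $W$.

2. Let $Q_W(\phi):=\int\A(DW)D\phi\cdot D\phi-pe^{-pW}\phi^2dx$. We claim that
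\begin{equation}\label{stab}
Q_W\ge0\text{ on }C^1_c(B_r(x_0))\quad\Longrightarrow\quad e^{W(x_0)}\ge cr.
\end{equation}
We use test functions of the kind introduced by Farina \cite{Far}. Take a cutoff function $\chi\in C_c^\infty(B_r(x_0))$ with $\chi(x_0)=1$ and $|D\chi|\le C/r$, and set
$$
I_1:=\int e^{-(p+2)W}\chi^{p+2},\qquad I_2:=\int e^{-2W}|DW|^p\chi^{p+2},\qquad I_3:=\int e^{-2W}\chi^2|D\chi|^p.
$$
Test $Q_W$ with $e^{-W}\chi^{(p+2)/2}$ and the equation with $e^{-2W}\chi^{p+2}$. Young's inequality gives
$$
pI_1\le(p-1+\epsilon)I_2+C_\epsilon I_3,\qquad I_1\ge(2-\epsilon)I_2-C_\epsilon I_3.
$$
Thus $I_1+I_2\le CI_3$. By H\"older's inequality, $I_3^{p+2}\le I_1^2(\int|D\chi|^{p+2})^p$, so $I_2+I_3\le Cr^{n-p-2}$. Morrey's inequality for the function $(e^{-2W}\chi^{p+2})^{1/p}$ now gives $e^{-2W(x_0)}\le Cr^{p-n}(I_2+I_3)\le Cr^{-2}$, which is \eqref{stab}.

As $W(0)=0$, there are $R_0$ and $\phi_0\in C^1_c(B_{R_0})$ with $Q_W(\phi_0)<0$. Then $Q(\phi_0)<0$ far along the sequence. Since the Morse index is one, $Q\ge0$ on functions that vanish in $B_{R_0}$. The same holds for $Q_W$, and \eqref{stab} implies $e^{W(x)}\ge c|x|$ for $|x|\ge2R_0$.

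3. Let $W^+(r)$ and $W^-(r)$ be the maximum and minimum of $W$ on $\partial B_r$. The function $|x|^\beta$ is $p$-harmonic away from $0$, so $W\le W^+(r)(|x|/r)^\beta$ in $B_r$. In particular, $W^+(r)/r^\beta$ is positive and nondecreasing. By step 2, $r^pe^{-pW(rx)}$ is bounded on $\frac12<|x|<2$. Harnack's inequality then gives $W^+\le C(W^-+1)$ for large $r$. Therefore
$$
a:=\liminf_{|x|\to\infty}W(x)/|x|^\beta\in(0,\infty],
$$
and $e^{-pW}$ decays faster than any power.

Fix $b_0\in(0,a)$. For $b\ge b_0$, the function $\psi_b:=br^\beta+r^{-1}$ satisfies
$$
\Delta_p\psi_b=(p-1)(1+\beta)r^{-n-1-\beta}\big(b\beta-r^{-1-\beta}\big)^{p-2}\ge e^{-pW}
$$
for $r\ge r_1$, with $r_1$ independent of $b$. By comparison, $W\ge\psi_b-\psi_b(r_1)$ for $r\ge r_1$ and $b_0\le b<a$. It follows that $a<\infty$ and $W\ge a|x|^\beta-C$.

Choose $r_k\to\infty$ with $W^-(r_k)/r_k^\beta\to a$. A subsequence of $W(r_kx)/r_k^\beta$ converges to a $p$-harmonic function on $\R^n\setminus\{0\}$ that touches $a|x|^\beta$ from above. As $a|x|^\beta$ has no critical points, the strong maximum principle shows that the two functions coincide. So $W^+(r_k)/r_k^\beta\to a$, and $W\le a|x|^\beta$ by monotonicity.

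Consequently $W(rx)/r^\beta\to a|x|^\beta$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$ as $r\to\infty$. On a fixed annulus, the bounded function $W(rx)-a|rx|^\beta$ then solves a uniformly elliptic linear equation with H\"older coefficients and bounded right hand side. We conclude that, as $|x|\to\infty$,
\begin{equation}\label{asym}
W=a|x|^\beta+O(1),\qquad DW=D(a|x|^\beta)+O(1/|x|).
\end{equation}

4. We now adapt Serra's version \cite{Ser} of an isoperimetric argument of P.-L. Lions. For entire solutions with $p=n$, compare \cite{Esp}. Let $K_t:=\{W<t\}$ have volume $J(t)$ and perimeter $P(t)$, and put $I(t):=\int_{K_t}e^{-pW}dx$. Testing the equation with $(t-W)^+$ gives $\int_{K_t}|DW|^pdx=\int_0^tI$. By the coarea formula and H\"older's inequality, $P^{p'}\le I^{1/(p-1)}J'$ almost everywhere. Also $I'=e^{-pt}J'$. With $k:=np'e^{-pt}J+\beta I$, we obtain
$$
n\big(I^{p'}J^{\beta/n}\big)'\ge k\,\big(P/J^{1-1/n}\big)^{p'}\quad\text{a.e.}
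$$
For large $t$, the set $K_t$ is smooth and star-shaped. Pohozaev's identity, which is valid for $C^1$ solutions \cite{DMS}, and H\"older's inequality give
$$
\int_0^tk=\int_{\partial K_t}|DW|^p\,x\cdot\nu\,d\sigma\ge I^{p'}\left(\int_{\partial K_t}(x\cdot\nu)^{1-p}d\sigma\right)^{-1/(p-1)}.
$$
Here we used $I=\int_{\partial K_t}|DW|^{p-1}d\sigma$.

Define $\varrho$ by $J=\omega_n\varrho^n$, where $\omega_n=|B_1|$. By \eqref{asym}, $\partial K_t$ is a radial graph $r=\varrho(1+\epsilon)$ over the unit sphere with $\|\epsilon\|_{C^1}=O(\varrho^{-\beta})$. The choice of $\varrho$ forces the mean of $\epsilon$ to be $O(\varrho^{-2\beta})$. Hence
$$
\int_{\partial K_t}(x\cdot\nu)^{1-p}d\sigma=n\omega_n\varrho^{n-p}\big(1+O(\varrho^{-2\beta})\big).
$$
Since $I^{p'}J^{\beta/n}$ is nondecreasing and $I$ is bounded, we arrive at
$$
\int_0^tk\left[\big(P/J^{1-1/n}\big)^{p'}-\big(n\omega_n^{1/n}\big)^{p'}\right]\le C\varrho^\beta\varrho^{-2\beta}\to0.
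$$
The bracket is nonnegative by the isoperimetric inequality, so $K_t$ is a ball for almost every large $t$.

Theorem 1 of \cite{Ser} states that for $p\ge n$, a nonnegative $C^1$ solution of $-\Delta_p\psi=F(\psi)$ in a ball with zero boundary values is radial, provided $F\ge0$ is locally bounded. We apply it to $t-W$. Thus $W$ is radial and strictly increasing about some point, which must be $0$. So $W$ solves \eqref{ODE}. As the limit is unique, the proposition follows.
\end{proof}

By \eqref{ODE}, $W'\sim(r/n)^{1/(p-1)}$ as $r\to0$, and $r^{1-\beta}W'$ increases to a finite limit as $r\to\infty$. In particular, $rW'$ increases from $0$ to $\infty$. Also $W''=O(W'/r)=o((W')^2)$ at infinity. Hence $V''\ge V'/r$ for large $r$, and each positive power of $V$ has a positive second derivative for large $r$.

Moreover,
\begin{equation}\label{Vconv}
V''>0\quad\text{on }(0,\infty).
\end{equation}
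Indeed, let $k:=((V')^{p-1})'$. Differentiating the equation $V\Delta_pV=1+(p-1)(V')^p$ gives
$$
\big(r^{n-1}V^{1-p}k\big)'=(n-1)r^{n-3}(W')^{p-1}(1-rW').
$$
So $r^{n-1}V^{1-p}k$ first increases from $0$ and then decreases. It is positive for large $r$, and therefore everywhere.

The next lemma lets us avoid linearizing at the critical point.

\begin{lem}\label{small}
There is $\epsilon_0=\epsilon_0(n,p)>0$ with the following property. Suppose that $U_0,U_1\in W^{1,p}(B)$ satisfy $|U_i|\le\epsilon_0$, $\Delta_pU_0\ge f(U_0)$ and $\Delta_pU_1\le f(U_1)$ in a ball $B$. Then
$$
\max_{\overline B}\,(U_0-U_1)^+\le2\max_{\partial B}\,(U_0-U_1)^+.
$$
\end{lem}
\begin{proof}
Call the two maxima $d$ and $d_0$. On $[-\frac12,\frac12]$, the function $\log f$ is decreasing and Lipschitz, uniformly in $q$. So $f(U_1)\le(1+Cd)^{p-1}f(U_0)$. The function $\tilde U:=U_0-d_0-Cd(\epsilon_0-U_0)$ thus satisfies $\Delta_p\tilde U\ge\Delta_pU_1$ in $B$ and $\tilde U\le U_1$ on $\partial B$. By comparison, $d\le d_0+2C\epsilon_0d$.
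\end{proof}

\section{Convexity of an extremal}\label{ConvSec}
Put $Z:=V^{p/(p+1)}$. We fix $R\ge R_0$ so large that
$$
RV'(R)>2V(R)>2R^2,\qquad Z''>0\text{ on }[R,\infty),\qquad Z'<Z'(R)\text{ on }[0,R).
$$

\begin{prop}\label{convex}
For $q$ large, each normalized solution $v$ is convex, and in $\Omega\setminus B_R$ it satisfies
\begin{equation}\label{outer}
|Dv|^2\ge4v\ge4|x|^2,\qquad D^2v\ge c\,|Dv|^{-(p-2)/2}I_n.
\end{equation}
\end{prop}

Steps 2 and 3 below use the concavity maximum principle of Korevaar and Kennington \cite{Kor,Ken}, in the convex envelope form of Alvarez, Lasry and Lions \cite{ALL}. Step 4 is a quantitative constant rank computation in the spirit of \cite{CF}.

\begin{proof}
1. We first show that
\begin{equation}\label{star}
x\cdot Dv\ge2v\quad\text{in }\Omega\setminus B_R.
\end{equation}
For $s>1$, the function $u_s(x):=s^{2\gamma}u(sx)$ satisfies $-\Delta_pu_s=s^{-p}\gamma^{p-1}u_s^{q-1}$ in $\Omega/s\subset\Omega$. As $s\downarrow1$,
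$$
\frac{u_s-u}{s-1}\to\omega:=x\cdot Du+2\gamma u=\gamma v^{-\gamma-1}(2v-x\cdot Dv)\quad\text{in }L^2(\Omega).
$$
By Proposition \ref{limit}, $\omega<0$ on $\partial B_R$. So for $s$ near $1$, the function $\phi_s:=\mathbf 1_{\{|x|>R\}}(u_s-u)^+/(s-1)$ belongs to $W^{1,p}_0(\Omega/s)$. It converges in $L^2$ to $\phi:=\mathbf 1_{\{|x|>R\}}\omega^+$.

Let $\A_s:=\int_0^1\A(Du+\theta(Du_s-Du))d\theta$, and note that $\A_s\ge c|Du|^{p-2}I_n$. Testing both equations with $\phi_s$ gives
\begin{equation}\label{dil}
\lim_{s\downarrow1}\int\A_sD\phi_s\cdot D\phi_s\,dx=\gamma^{p-1}\int(q-1)u^{q-2}\phi^2-pu^{q-1}\phi\,dx.
\end{equation}
Along a sequence, $D\phi_s$ therefore has a weak limit $X$ in $L^2(|Du|^{p-2}dx)$. The second variation is nonnegative on convex combinations of the $\phi_s$, as they vanish in $B_R$. By Mazur's lemma,
$$
\gamma^{p-1}\int(q-1)u^{q-2}\phi^2dx\le\int\A(Du)X\cdot X\,dx.
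$$
Since $\A_s\to\A(Du)$ locally uniformly in $\Omega\cap\{Du\ne0\}$, the last integral is at most the limit in \eqref{dil}. Thus $\phi=0$, which is \eqref{star}.

It follows that $v/|x|^2$ is nondecreasing along rays outside $B_R$. Hence $v\ge|x|^2$ and $|Dv|\ge2v/|x|\ge2\sqrt v$ there. In particular, $v$ is smooth in $\Omega\setminus B_R$.

2. The function $z:=v^{p/(p+1)}$ satisfies
\begin{equation}\label{zeq}
z^2\Delta_pz=\mu_1z|Dz|^p+\mu_2,\qquad\mu_1=\tfrac{p+1}p\mu-\tfrac{p-1}p,\quad\mu_2=\big(\tfrac p{p+1}\big)^{p-1}.
\end{equation}
Let $z^{**}$ be its convex envelope. As $z\to\infty$ at $\partial\Omega$, so does $z^{**}$. Moreover, for each $x\in\Omega$ there is a finite convex combination $x=\sum\lambda_ix_i$, with $x_i\in\Omega$ and $\lambda_i>0$, such that $z^{**}(x)=\sum\lambda_iz(x_i)$. We claim that $z^{**}=z$ outside $B_R$.

First let $|x|=R$. By the choice of $R$, $D^2Z(x)>0$, and the tangent plane of $Z$ at $x$ lies strictly below $Z$ at all other points. The tangent plane of $z$ at $x$ then lies below $z$ when $q$ is large. This follows from $C^2$ convergence near $x$, uniform convergence on a large ball, and the superlinear bound $z\ge|\cdot|^{2p/(p+1)}$ outside that ball. By \eqref{star}, $x\cdot Dz(x)>z(x)$. So for $0<t<1$,
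\begin{equation}\label{edge}
tz^{**}(x/t)\ge tz(x)+(1-t)\,x\cdot Dz(x)>z(x).
\end{equation}

Suppose now that $tz^{**}(x/t)\le z(x)$ for some $t\in(0,1)$ and some $x\in t\Omega\setminus B_R$. Since $z^{**}\to\infty$ at $\partial\Omega$ and $t\overline\Omega\subset\Omega$, there is a least such $t$. For this $t$, we have $tz^{**}(\cdot/t)\ge z$ in $t\Omega\setminus B_R$, with equality at some point $x$. By \eqref{edge}, $|x|>R$.

Write $x=t\sum\lambda_ix_i$ with $z(x)=t\sum\lambda_iz(x_i)$. The function
$$
(x_i')\mapsto t\sum\lambda_iz(x_i')-z\Big(t\sum\lambda_ix_i'\Big)
$$
has a local minimum at $(x_i)$. So $Dz(x_i)=Dz(x)=:y\ne0$, and $z$ is smooth near each $x_i$. Moving $x_i$ with velocity $z(x_i)\xi$ moves $x$ with velocity $z(x)\xi$. The second order condition therefore gives
$$
t\sum\lambda_iz(x_i)^2D^2z(x_i)\ge z(x)^2D^2z(x).
$$
We take the trace against $\A(y)$ and use \eqref{zeq}. The terms containing $\mu_1$ cancel, leaving $t\mu_2\ge\mu_2$. This is a contradiction, and the claim follows on letting $t\uparrow1$.

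Consequently, the tangent planes of $v$ at points outside $B_R$ lie below $v$. In addition, $D^2z\ge0$ there, which means that
\begin{equation}\label{improved}
D^2v\ge\frac{Dv\otimes Dv}{(p+1)v}\quad\text{in }\Omega\setminus B_R.
\end{equation}

3. Fix $\epsilon>0$ with $W(\epsilon)<\epsilon_0$. By \eqref{Vconv} and the argument preceding \eqref{edge}, the tangent planes of $v$ at points with $\epsilon\le|x|\le R$ also lie below $v$ for $q$ large. So $v^{**}=v$ outside $B_\epsilon$.

Let a smooth function $\varphi$ touch $v^{**}$ from below at $x$, and write $x=\sum\lambda_ix_i$ with $v^{**}(x)=\sum\lambda_iv(x_i)$. If $D\varphi(x)\ne0$, we find as in step 2 that $Dv(x_i)=D\varphi(x)$ and $\sum\lambda_iv(x_i)^2D^2v(x_i)\ge\varphi(x)^2D^2\varphi(x)$. Hence $\varphi\Delta_p\varphi\le1+\mu|D\varphi|^p$ at $x$. If $D\varphi(x)=0$, this inequality is trivial because $p>2$.

Thus $U^*:=(1-(v^{**})^{-\gamma})/\gamma$ satisfies $\Delta_pU^*\le f(U^*)$ in the viscosity sense. Bounded viscosity supersolutions of the $p$-Laplace equation with a continuous right hand side are weak supersolutions \cite{JJ}. Lemma \ref{small} now gives $U\le U^*$ in $B_\epsilon$. So $v=v^{**}$ is convex.

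4. Let $\sigma:=(p-2)/4$ and $\eta:=av^{-\sigma}$, where $a\in(0,1)$ is so small that $D^2v\ge aI_n$ on $\partial B_R$. We will show that $D^2v\ge\eta I_n$ in $\Omega\setminus B_R$ if $a$ is small, depending only on $n$ and $p$. This implies \eqref{outer}, since $v\le|Dv|^2$.

Suppose not. We have $D^2v\ge0$, and $\eta\to0$ at $\partial\Omega$. So the least eigenvalue of $D^2v-\eta I_n$ attains a negative minimum at a point $x$ with $|x|>R$. Write $y=Dv(x)$ and $H=D^2v(x)$, and let $e$ be a unit eigenvector for the least eigenvalue $h\in[0,\eta)$ of $H$. For any $\xi,\zeta\in\R^n$, the function
$$
s\mapsto D^2v(x+s\xi)(e+s\zeta)\cdot(e+s\zeta)-\big(\eta(x+s\xi)+h-\eta(x)\big)|e+s\zeta|^2
$$
has a minimum at $s=0$. With subscripts denoting directional derivatives, this gives
\begin{equation}\label{second}
Dv_{ee}=D\eta=-\sigma\eta\,y/v,\qquad v_{ee\xi\xi}+4v_{e\xi\zeta}+2H\zeta\cdot\zeta\ge\eta_{\xi\xi}+4\eta_\xi\,e\cdot\zeta.
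\end{equation}

We rewrite \eqref{veq} as $\tr(S(Dv)^2D^2v)=b(Dv)/v$, where
$$
S(y):=\big(|y|^{2-p}\A(y)\big)^{1/2},\qquad b(y):=\mu|y|^2+|y|^{2-p}.
$$
Note that $S$ is homogeneous of degree $0$. Using $|y|^2\ge v\ge1$ and \eqref{improved}, we have
\begin{equation}\label{sizes}
|H|\le C|y|^2/v,\qquad h\le\eta\le a|y|^2/v,\qquad|y\cdot e|\le C\sqrt a\,|y|.
\end{equation}
Let $P(s):=v(x+se)S(Dv(x+se))/v(x)$. Then
\begin{equation}\label{along}
\tr\big(P(s)\,D^2v(x+se)\,P(s)\big)=\frac{v(x+se)\,b(Dv(x+se))}{v(x)^2}.
\end{equation}
At $s=0$, the first two derivatives of $Dv(x+se)$ are $he$ and $-\sigma\eta y/v$. Since $DS(y)y=0$, \eqref{sizes} gives
$$
P'(0)=O\big(\sqrt a\,|y|/v\big),\qquad P''(0)=\frac hvS(y)+O\big(\sqrt a\,\eta/v\big).
$$

We differentiate \eqref{along} twice at $s=0$ and multiply by $v^2$. The right hand side becomes
$$
hb-\sigma\eta\,y\cdot Db+O\big(\sqrt a\,\eta|y|^2\big).
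$$
On the left hand side, we apply \eqref{second} with $\xi$ and $\zeta$ running through the corresponding columns of $P(0)$ and $P'(0)$. The result is at least
\begin{multline*}
v^2\tr(S^2D^2\eta)+2v^2\tr(SHP''(0))-C\sqrt a\,\eta|y|^2\\
\ge-\sigma\eta b+\sigma(\sigma+1)(p-1)\eta|y|^2+2hb-C\sqrt a\,\eta|y|^2.
\end{multline*}
As $h\ge0$ and $y\cdot Db-b=\mu|y|^2-(p-1)|y|^{2-p}\ge0$, we conclude that $\sigma(\sigma+1)(p-1)\le C\sqrt a$. This is false for small $a$.
\end{proof}

\section{Legendre transform of an extremal}\label{LegSec}
Let $v_0$ and $v_1$ be normalized solutions with the same large $q$, on possibly different domains. Fix a unit vector $x_*$. There is a point $x_*'$ with $Dv_1(x_*')=Dv_0(x_*)$, and $x_*'\to x_*$ as $q\to\infty$. We replace $v_1$ by $d\,v_1(x_*'+(\cdot-x_*)/d)$, where $d=v_0(x_*)/v_1(x_*')\to1$. Then
\begin{equation}\label{match}
v_1(x_*)=v_0(x_*),\qquad Dv_1(x_*)=Dv_0(x_*).
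\end{equation}
Denote the resulting domains by $\Omega_0$ and $\Omega_1$. Both functions still converge to $V$, are at least $\frac12$, and obey the Hessian bound of \eqref{outer} outside $B_{2R}$. Since $m>n$, \eqref{outer} also shows that
$$
M_i:=\int_{\Omega_i}v_i^{-m}dx\quad\text{satisfies}\quad c\le M_i\le C.
$$

Let $w_i(y):=\sup_x\{x\cdot y-v_i(x)\}$. For $0<t<1$, we put
$$
w_t:=(1-t)w_0+tw_1,\qquad\tau:=t(1-t).
$$
For $|y|\ge V'(3R)$, these functions are real analytic and $0<D^2w_t\le C|y|^{(p-2)/2}I_n$. As $q\to\infty$, they converge to the Legendre transform of $V$, smoothly on compact subsets of this region and uniformly in $t$. There we define, for $0\le t\le1$,
$$
s_t:=y\cdot Dw_t-w_t,\qquad N_t:=\frac{D^2w_t}{s_t},\qquad\rho_t:=s_t^{-m}\det D^2w_t.
$$
For $i=0,1$, we have $s_i=v_i(Dw_i)\ge\frac12$, and $\rho_i\,dy$ is the measure $v_i^{-m}dx$ in the variable $y=Dv_i(x)$. Equation \eqref{veq} becomes
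\begin{equation}\label{weq}
\tr\big(\A(y)N_i^{-1}\big)=1+\mu|y|^p.
\end{equation}

We will weigh two quantities against each other. The first is the defect of $w_t$ in this equation,
$$
g:=1+\mu|y|^p-\tr\big(\A(y)N_t^{-1}\big).
$$
The second is the excess of $\rho_t$ over a mean of $\rho_0$ and $\rho_1$. The natural mean is that of the Borell--Brascamp--Lieb inequality (see \cite{BL}),
$$
\mathcal M(a,b):=\big((1-t)a^{-1/\nu}+tb^{-1/\nu}\big)^{-\nu},\qquad\nu:=m-n\ge p-n.
$$
It is concave and homogeneous of degree one. Let $\overline M:=\mathcal M(M_0,M_1)$, and let $\mathcal L(a,b)=\alpha_0a+\alpha_1b$ be the tangent plane of $\mathcal M$ at $(M_0,M_1)$. Then $\mathcal M\le\mathcal L$ and $\mathcal L(M_0,M_1)=\overline M$. Also
$$
\alpha_0=(1-t)\big(\overline M/M_0\big)^{1+1/\nu}\ge1-Ct,
$$
and likewise $\alpha_1\ge1-C(1-t)$.

Finally, let $\ell_1,\dots,\ell_n$ be the eigenvalues of $N_0^{-1}N_1$, and set
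$$
\Xi:=\sum_k\big(\ell_k+\ell_k^{-1}-2\big)\ge0,\qquad\kappa:=\tau\frac{s_0s_1}{s_t}.
$$

\begin{lem}\label{pointwise}
For $|y|\ge V'(3R)$,
\begin{equation}\label{gain}
g\ge\frac{|y|^{p-2}}{\|D^2w_t\|}\,\kappa\,\Xi\ge c|y|^{(p-2)/2}\kappa\,\Xi,\qquad\rho_t-\mathcal L(\rho_0,\rho_1)\le C\kappa\,\Xi\,\rho_t.
\end{equation}
\end{lem}
\begin{proof}
1. With $\theta_0:=(1-t)s_0/s_t$ and $\theta_1:=ts_1/s_t$, we have $\theta_0+\theta_1=1$ and $N_t=\theta_0N_0+\theta_1N_1$. Matrix inversion is convex, so $G:=\theta_0N_0^{-1}+\theta_1N_1^{-1}-N_t^{-1}\ge0$. By \eqref{weq}, $g=\tr(\A G)$. Since $\A\ge|y|^{p-2}N_t/\|N_t\|$ and
$$
\tr(N_tG)=\theta_0\theta_1\Xi=\kappa\,\Xi/s_t,
$$
the bounds on $g$ follow.

2. Suppose $\Xi\le1$. From $\rho_t=s_t^{-\nu}\det N_t$ we compute
$$
\log\frac{\rho_t}{\mathcal M(\rho_0,\rho_1)}=\sum_k\log(\theta_0+\theta_1\ell_k)+\nu\log\Big(\theta_0+\theta_1\prod_k\ell_k^{-1/\nu}\Big).
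$$
For bounded $s$, $\log(\theta_0+\theta_1e^s)\le\theta_1s+C\theta_0\theta_1s^2$. The linear terms cancel, so the right hand side is at most $C\theta_0\theta_1\Xi\le C\kappa\Xi$. We conclude using $\rho_t-\mathcal M\le\rho_t\log(\rho_t/\mathcal M)$ and $\mathcal M\le\mathcal L$.

3. Suppose $\Xi>1$. By symmetry, we may assume $t\le\frac12$. Then
$$
\frac{\rho_0}{\rho_t}=\Big(\frac{s_t}{s_0}\Big)^\nu\prod_k(\theta_0+\theta_1\ell_k)^{-1}\ge(1-t)^\nu e^{-\theta_1\sum_k\ell_k},\qquad\sum_k\ell_k\le(2n+1)\Xi.
$$
Therefore $\rho_t-\alpha_0\rho_0\le C(t+\theta_1)\Xi\rho_t$. It remains to note that $t\le4\kappa$ and $\theta_1\le4\kappa$, because $s_0,s_1\ge\frac12$.
\end{proof}

As $p>2$, we can fix $r_0=r_0(n,p)\ge3R$ so that
\begin{equation}\label{absorb}
g\ge0,\qquad\rho_t-\mathcal L(\rho_0,\rho_1)\le\tfrac12g\rho_t\qquad\text{for }|y|\ge V'(r_0).
\end{equation}
We define
$$
Y:=V'(r_0+3),\qquad\Gamma:=\int_{\{|y|>Y\}}g\rho_t\,dy,\qquad\delta:=\max_{|x|\le r_0+6}|v_1-v_0|.
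$$
If $\delta=0$, then $w_0=w_1$ on $\{|y|>Y\}$ by analyticity. Hence
\begin{equation}\label{zero}
\delta=0\quad\Longrightarrow\quad\Omega_0=\Omega_1\ \text{ and }\ v_0\equiv v_1.
\end{equation}

Away from the origin, $v_1-v_0$ solves a linear elliptic equation whose coefficients converge smoothly. On any fixed compact subset of $B_{r_0+6}\setminus\{0\}$, each derivative of $v_1-v_0$ is therefore $O(\delta)$. In view of \eqref{Vconv}, if $Dv_0(x_0)=Dv_1(x_1)$ and $x_0$ lies in such a set, then
\begin{equation}\label{shift}
|x_1-x_0|\le C|Dv_1(x_0)-Dv_1(x_1)|=C|D(v_1-v_0)(x_0)|\le C\delta.
\end{equation}

The errors we commit near the maximum point will be of size $\tau\delta^2$. The next proposition says that they are negligible.

\begin{prop}\label{coercive}
For each $K>0$ there is $q_K=q_K(n,p)$ such that $\Gamma\ge K\tau\delta^2$ whenever $q\ge q_K$.
\end{prop}

\begin{proof}
Otherwise there is a sequence with $q\to\infty$, $\delta>0$ and $\Gamma\le K\tau\delta^2$. The domains, the solutions and $t$ may all vary along it.

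1. By \eqref{gain}, $N_1-N_0=O(\delta)$ in $L^2$ on each annulus $Y<|y|<Y'$. Put $\Psi:=w_1-w_0$. From the definition of $w_i$, for $x\in\Omega_0\cap\Omega_1$,
\begin{equation}\label{sandwich}
-\Psi(Dv_0(x))\le v_1(x)-v_0(x)\le-\Psi(Dv_1(x)).
\end{equation}
By \eqref{shift}, $\Psi$ and $D\Psi$ are $O(\delta)$ on $|y|=Y$. We integrate the identities
$$
D\log(s_1/s_0)=(N_1-N_0)y,\qquad y\cdot D\Psi-\Psi=s_1-s_0
$$
along rays, starting from this sphere. We find that $\Psi=O(\delta)$ in $L^2$ on each annulus.

By \eqref{weq}, $\Psi$ solves a linear elliptic equation. So a subsequence of $\Psi/\delta$ converges in $C^2_{\rm loc}(\{|y|>Y\})$ to a function $\dot w$. By \eqref{sandwich} and the definition of $\delta$, $(v_1-v_0)/\delta$ is locally bounded on $\R^n$. A further subsequence converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$ to a function $\phi$ that is bounded near $0$. Moreover, $\phi(x)=-\dot w(DV(x))$ for large $|x|$, and $\zeta:=\phi/V$ solves
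\begin{equation}\label{lin}
\dv(\A(DW)D\zeta)+pe^{-pW}\zeta=0\quad\text{in }\R^n\setminus\{0\}.
\end{equation}

2. Let $w$ be the Legendre transform of $V$. At $y=DV(x)$, the matrix $D^2w$ has radial eigenvalue $1/V''$ and tangential eigenvalue $r/V'$. The latter is the larger one when $r$ is large. We have $\Xi/\delta^2\to|B|^2$, where
$$
B:=(D^2w)^{-1/2}\,D^2\dot w\,(D^2w)^{-1/2}-\frac{y\cdot D\dot w-\dot w}V\,I_n.
$$
We apply Fatou's lemma to the first bound in \eqref{gain} and return to the variable $x$. For $r_1$ large, this gives
$$
\int_{\{|x|>r_1\}}\frac{(W')^{p-1}}r|B|^2dx=\int_{\{|x|>r_1\}}V^{-p}\,V\,(V')^{p-2}\,\frac{V'}r\,|B|^2dx\le K.
$$
By \eqref{ODE}, it follows that
\begin{equation}\label{finite}
\int_{\{|x|>r_1\}}|B|^2\frac{dx}{|x|^n}<\infty.
\end{equation}
Write $\phi=V'\eta$, so that $\dot w=-|y|\eta$. Let $\Delta_S$ be the Laplacian on the unit sphere. In polar coordinates, the trace of $B$ over $x^\perp$ is
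\begin{equation}\label{trace}
\frac1r\left[-\Delta_S\eta-(n-1)\eta+(n-1)(rW'-1)\frac{V'}{V''}\,\partial_r\eta\right].
\end{equation}

3. Let $\eta_k(r)$ be the coefficient of $\eta$ along a spherical harmonic of degree $k$. The functions $\partial_jW$ solve \eqref{lin}. Using this, \eqref{lin} reduces to
\begin{equation}\label{modes}
(p-1)(b\eta_k')'=(k-1)(k+n-1)\frac{b\eta_k}{r^2},\qquad b:=r^{n-1}(W')^p.
\end{equation}
Here $b$ is comparable to $r^{n-1+p'}$ near $0$ and to $r^{\beta-1}$ near $\infty$. As $\phi$ is bounded near $0$, we have $\eta_k^2=O(r^{-2/(p-1)})$ there.

Let $k\ge1$. Then $b\eta_k\eta_k'$ is nondecreasing. If it were negative somewhere, integration would give $\eta_k^2\ge cr^{2-n-p'}$ near $0$. This is impossible, since $n-2+p'>2/(p-1)$. So $\eta_k\eta_k'\ge0$.

For $k=1$, $b\eta_1'$ is constant. The bound near $0$ forces this constant to vanish, so $\eta_1$ is constant.

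For $k\ge2$, suppose $\eta_k\not\equiv0$, say $\eta_k>0$ for large $r$. Then $b\eta_k'$ is eventually positive and increasing, so $\eta_k\ge cr^{2-\beta}$. The corresponding coefficient of \eqref{trace} is at least $\eta_k/r\ge cr^{1-\beta}$ for large $r$. This contradicts \eqref{finite}.

For $k=0$, one radial solution of \eqref{lin} is $rW'-1$. Any independent radial solution is unbounded near $0$, because $\int_0^1r^{1-n}(W')^{2-p}dr=\infty$.

We have shown that $\phi=a\cdot DV+a_0(x\cdot DV-V)$ for some $a\in\R^n$ and $a_0\in\R$. By \eqref{match}, $D\phi(x_*)=D^2V(x_*)(a+a_0x_*)=0$, and then $\phi(x_*)=-a_0V(x_*)=0$. Thus $\phi\equiv0$.

4. It follows that $(v_1-v_0)/\delta\to0$ uniformly for $\epsilon\le|x|\le r_0+6$, where $W(\epsilon)<\epsilon_0$. We apply Lemma \ref{small} in $B_\epsilon$ to $U_i=(1-v_i^{-\gamma})/\gamma$, in both orders. Since $|U_1-U_0|$ is comparable to $|v_1-v_0|$, the convergence is uniform on $B_\epsilon$ as well. This contradicts the definition of $\delta$.
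\end{proof}

\section{Convex domains}\label{ProofSec}
For a positive function $v$ on a bounded domain, set
$$
M(v):=\int v^{-m}dx,\qquad E(v):=\int v^{-m}|Dv|^pdx,\qquad\Lambda(v):=\left(\frac{\gamma E(v)}{M(v)^{1-p/m}}\right)^{-1/\alpha}.
$$
The quotient $\int|Du|^pdx/\|u\|_q^p$ of $u=v^{-\gamma}$ equals $\gamma^{p-1}\Lambda(v)^{-\alpha}$. The change \eqref{homot} multiplies $\Lambda$ by $d$. For solutions we have $\gamma E=M$. Since $\alpha=p\nu/m$, this gives $\Lambda(v_i)=M_i^{-1/\nu}$.

We keep the notation of Section \ref{LegSec} and put $\Omega_t:=(1-t)\Omega_0+t\Omega_1$. The Legendre transform of $w_t$ is the Minkowski combination
\begin{equation}\label{infconv}
\hat v(x):=\min\{(1-t)v_0(x_0)+tv_1(x_1):x=(1-t)x_0+tx_1\}.
\end{equation}
It is convex and $C^1$ in $\Omega_t$, and it tends to $\infty$ at $\partial\Omega_t$. At the minimizing points, $D\hat v(x)=Dv_0(x_0)=Dv_1(x_1)$.

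We have little control of $\hat v$ near the critical point, so there we use
$$
\bar v:=\big((1-t)v_0^{-\gamma}+tv_1^{-\gamma}\big)^{-1/\gamma}
$$
instead. Fix a cutoff function $\chi_0$ that equals $1$ on $B_{r_0+1}$ and is supported in $B_{r_0+2}$. Our competitor is
$$
v_t:=\chi_0\bar v+(1-\chi_0)\hat v.
$$

\begin{prop}\label{key}
For $q$ large and $0<t<1$, we have $v_t^{-\gamma}\in W^{1,p}_0(\Omega_t)$ and
\begin{equation}\label{strict}
\Lambda(v_t)\ge(1-t)\Lambda(v_0)+t\Lambda(v_1)+c\,t(1-t)\delta^2.
\end{equation}
\end{prop}

\begin{proof}
1. Let $\Sigma:=\{r_0+1\le|x|\le r_0+5\}$. For $x\in\Sigma$, the minimizing points in \eqref{infconv} are $x-t\xi$ and $x+(1-t)\xi$, where $|\xi|\le C\delta$ by \eqref{shift}. We apply Taylor's formula to
\begin{align*}
\hat v(x)&=(1-t)v_0(x-t\xi)+tv_1(x+(1-t)\xi),\\
D\hat v(x)&=(1-t)Dv_0(x-t\xi)+tDv_1(x+(1-t)\xi).
\end{align*}
It shows that $\hat v=(1-t)v_0+tv_1+O(\tau\delta^2)$ in $C^1(\Sigma)$. The same holds for $\bar v$, and hence for $v_t$. Consequently, on $\Sigma$,
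\begin{equation}\label{taylor}
F(v_t,Dv_t)=(1-t)F(v_0,Dv_0)+tF(v_1,Dv_1)+O(\tau\delta^2)
\end{equation}
for each $F$ that is bounded in $C^2$ near the relevant values, uniformly in $q$.

In $B_{r_0+1}$, \eqref{taylor} still holds for $F=v^{-m}$. For $F=v^{-m}|Dv|^p=\gamma^{-p}|D(v^{-\gamma})|^p$, it holds there with ``$\le$'' and no error term, by convexity.

2. Let $B:=B_{r_0+2}$, and define
$$
\Phi(v):=\int_{\partial B}v^{1-m}|Dv|^{p-2}Dv\cdot\frac x{|x|}\,d\sigma+\int_Bv^{-m}(\gamma|Dv|^p-1)\,dx.
$$
Since $m-1-\mu=\gamma$, equation \eqref{veq} and the divergence theorem give $\Phi(v_0)=\Phi(v_1)=0$. By step 1, $\Phi(v_t)\le C\tau\delta^2$.

Outside $B$, we have $v_t=\hat v$ and $|D\hat v|\ge V'(r_0)$. There $\hat v$ is smooth and
$$
\dv\big(\hat v^{1-m}|D\hat v|^{p-2}D\hat v\big)=\hat v^{-m}\big(1-\gamma|D\hat v|^p-g(D\hat v)\big).
$$
We integrate over $\{\hat v<T\}\setminus B$. The outward flux through $\{\hat v=T\}$ is nonnegative, and $g\ge0$. Letting $T\to\infty$, we find that $E(v_t)$ and $\Gamma$ are finite and
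\begin{equation}\label{energy}
\gamma E(v_t)\le M(v_t)-\Gamma+C\tau\delta^2.
\end{equation}
As $v_t^{-\gamma}$ has finite energy and tends to $0$ at $\partial\Omega_t$, it belongs to $W^{1,p}_0(\Omega_t)$.

3. Fix a smooth function $0\le\chi\le1$ with $\chi(y)=1$ for $|y|\le Y$ and $\chi(y)=0$ for $|y|\ge V'(r_0+4)$. For $s\in\{0,t,1\}$,
$$
M(v_s)=A_s+\int(1-\chi)\rho_s\,dy,\qquad A_s:=\int\chi(Dv_s)v_s^{-m}dx.
$$
For $q$ large, $\chi(Dv_s)=1$ in $B$. By convexity, $\chi(Dv_s)=0$ outside $B_{r_0+5}$. We have $A_0,A_1\ge c$ and $|A_1-A_0|\le C\delta$. So step 1 gives
$$
A_t\le(1-t)A_0+tA_1+C\tau\delta^2\le\mathcal M(A_0,A_1)+C\tau\delta^2\le\mathcal L(A_0,A_1)+C\tau\delta^2,
$$
where $C$ changes from term to term. We add \eqref{absorb}, integrated against $1-\chi$, and use the linearity of $\mathcal L$. This yields
\begin{equation}\label{mass}
M(v_t)\le\overline M+\tfrac12\Gamma+C\tau\delta^2.
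\end{equation}

4. The constants in \eqref{energy} and \eqref{mass} depend only on $n$ and $p$. Proposition \ref{coercive} with a sufficiently large $K$ therefore gives
$$
\gamma E(v_t)\le M(v_t)\qquad\text{and}\qquad\gamma E(v_t)\le\overline M-\tau\delta^2.
$$
Hence
$$
\Lambda(v_t)^{-\alpha}=\left(\frac{\gamma E(v_t)}{M(v_t)}\right)^{1-p/m}\big(\gamma E(v_t)\big)^{p/m}\le\big(\overline M-\tau\delta^2\big)^{p/m}.
$$
That is, $\Lambda(v_t)\ge(\overline M-\tau\delta^2)^{-1/\nu}$. This implies \eqref{strict}, since $\overline M^{\,-1/\nu}=(1-t)\Lambda(v_0)+t\Lambda(v_1)$ and $\overline M\le C$.
\end{proof}

We now choose $q_0=q_0(n,p)$ so that Propositions \ref{convex} and \ref{key} hold for all $q\ge q_0$.

\begin{proof}[Proof of Theorem \ref{BM}]
Construct $v_0$ and $v_1$ from positive extremals of $K_0$ and $K_1$. Then $\Omega_i=d_iK_i+a_i$ for some $d_i>0$ and $a_i\in\R^n$. The set $(1-s)K_0+sK_1$ is a translate of $b\,\Omega_t$, where $b=(1-s)/d_0+s/d_1$ and $t=s/(bd_1)$.

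We use $v_t^{-\gamma}$ as a test function for $\lambda_{p,q}(\Omega_t)$. The inequality then follows from \eqref{strict} and homogeneity. If equality holds, then $\delta=0$, and $\Omega_0=\Omega_1$ by \eqref{zero}. So $K_0$ and $K_1$ are homothetic. The converse is immediate from homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part $(iii)$ is contained in Proposition \ref{convex}, and $(i)$ follows from $(ii)$. An extremal provides a solution of Morse index one, so only the uniqueness in $(ii)$ remains.

1. Suppose $u$ and $\tilde u$ are distinct solutions of Morse index one in $\Omega$, and construct $v_0$ and $v_1$ from them. Both $\Omega_0$ and $\Omega_1$ are homothetic to $\Omega$, so $\Omega_1=d\,\Omega_0+a$ for some $d$ and $a$.

If $\delta=0$, then $\Omega_0=\Omega_1$ and $v_0\equiv v_1$. Two homotheties that map the bounded set $\Omega$ onto the same set coincide, so this would give $u=\tilde u$. Thus $\delta>0$.

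2. We now let $t\downarrow0$, allowing constants to depend on the solutions. Put $u_0:=v_0^{-\gamma}$, which is Lipschitz on $\R^n$. By \eqref{infconv},
$$
(1-t)v_0(x_0)\le\hat v(x)\le(1-t)v_0\big(x/(1-t)\big)+tv_1(0),
$$
where $|x_0-x|\le Ct$. Also $\bar v=v_0+O(t)$ on $B_{r_0+2}$. It follows that $\|v_t^{-\gamma}-u_0\|_\infty=O(t)$.

Since $\Omega_t=(1-t+td)\Omega_0+ta$, the function
$$
u_t(x):=v_t\big((1-t+td)x+ta\big)^{-\gamma}
$$
belongs to $W^{1,p}_0(\Omega_0)$, and $\|u_t-u_0\|_\infty=O(t)$. Let $\epsilon_t:=M_0^{-1}\int u_0^{q-1}(u_t-u_0)dx=O(t)$. By convexity, the equation for $u_0$ and Taylor's formula,
$$
\int|Du_t|^pdx\ge(1+p\epsilon_t)\int|Du_0|^pdx,\qquad\int u_t^qdx=\big(1+q\epsilon_t+O(t^2)\big)\int u_0^qdx.
$$
The first order terms cancel in the quotient. Therefore
$$
\Lambda(v_t)\le(1-t+td)\Lambda(v_0)+O(t^2).
$$
Comparing with \eqref{strict} gives $\Lambda(v_1)<d\,\Lambda(v_0)$. After rescaling back to $\Omega$, this says that
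$$
\frac{\int_\Omega|D\tilde u|^pdx}{\|\tilde u\|_q^p}>\frac{\int_\Omega|Du|^pdx}{\|u\|_q^p}.
$$
Exchanging $u$ and $\tilde u$ gives the opposite inequality, a contradiction.
\end{proof}

\begin{rem}
The size of $q$ enters only through the convergence to the radial profile in Proposition \ref{limit}. This convergence supplies the convexity near the maximum point, where \eqref{LE} has no comparison principle. It also supplies Proposition \ref{coercive}, which covers the region where the pointwise bound \eqref{absorb} is unavailable. A proof for all $q>p$ along these lines would need substitutes for both.
\end{rem}

\end{document}
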